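\documentclass[reqno,11pt]{amsart}

\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\KK}{\mathcal K}
\newcommand{\aid}{\mathfrak a}
\newcommand{\bid}{\mathfrak b}
\newcommand{\akf}{\mathbb A_{K,f}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Ground states of Toeplitz algebras, boundary groupoids and reconstruction of number fields}
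\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Toeplitz algebra of the $ax+b$ semigroup over the ring of integers of a number field $K$, with the time evolution defined by the norm. We prove that this $C^*$-dynamical system determines $K$ up to isomorphism, except possibly when $K$ is a CM field of degree at least $8$ all of whose units are real. In that case we recover the maximal real subfield. If $K$ has infinitely many units, it is enough to know the time evolution up to cocycle conjugacy. No Cartan subalgebra is assumed to be given.

The invariant we use is the $C^*$-algebra of the boundary groupoid, whose states are the ground states of the system. The main step is a rigidity theorem for the summands of this algebra: in unit rank at least three, the Morita equivalence class of the group $C^*$-algebra $C^*(\OO_K\rtimes\OO_K^*)$ determines the field generated by the units.
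\end{abstract}

\maketitle

\section*{Introduction}

Two families of $C^*$-dynamical systems have been attached to number fields with particular success. The first consists of the system of Bost and Connes~\cite{BC} and its generalizations by Ha and Paugam~\cite{HP}. Cornelissen and Marcolli~\cite{CM} asked to what extent such a system remembers its number field, and Kubota and Takeishi~\cite{KT} eventually showed that the underlying $C^*$-algebra is already a complete invariant.

The second family consists of the Toeplitz algebras $\TT_K$ of the $ax+b$ semigroups over rings of algebraic integers. They were introduced by Cuntz, Deninger and Laca~\cite{CDL}, following work of Laca and Raeburn~\cite{LR}, and they carry a time evolution $\sigma^K$ defined by the norm. For this family the reconstruction problem has remained open. Li~\cite{Li} proved that $\TT_K$ and the number of roots of unity in $K$ determine the Dedekind zeta function, and Bruce and Li~\cite{BL1} developed this $K$-theoretic approach further. Bruce, Laca and Takeishi~\cite{BLT} obtained invariants of $(\TT_K,\sigma^K)$ from its partition functions, which are essentially the partial zeta functions of the ideal classes. The zeta function does not determine the field~\cite{Per}, not even in combination with the class group~\cite{Pra}. As far as we know, the only general reconstruction theorem is that of Bruce and Li~\cite{BL2}, in which the canonical Cartan subalgebra of $\TT_K$ is part of the data. The method of~\cite{KT} does not apply directly. It exploits tori in the primitive ideal space, whereas the primitive ideal space of $\TT_K$ is just the power set of the set of primes~\cite{EL}.

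In this paper we show that $(\TT_K,\sigma^K)$ determines $K$ for every number field that is not CM, in particular for every field with a real embedding. It also determines every CM field that has degree at most $6$ or has a nonreal unit. For the remaining CM fields we fall short of a full answer, and recover only the maximal real subfield and the zeta function. We do not decide whether the algebra $\TT_K$ without its dynamics determines $K$.

Our starting point is the theorem of Laca, Larsen and Neshveyev~\cite{LLN} that the ground states of a groupoid $C^*$-algebra are the states of the $C^*$-algebra of a \emph{boundary groupoid}; see~\cite{LNY,Hos} for later extensions. In~\cite{LLN} the theorem serves to compute phase transitions. We use it in the opposite direction. The boundary algebra is an invariant of the dynamics, and unlike $\TT_K$ it has many finite dimensional representations. These come in tori, and they record the periodic orbits of the unit group acting on the dual of the ring of integers.

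In Section~\ref{sec:ground} we compute the boundary groupoid of $\TT_K$. Its $C^*$-algebra is a sum of matrix algebras over the group algebras $C^*(\aid\rtimes\OO_K^*)$, in agreement with the description of ground states in~\cite{CDL}. We then show, in Proposition~\ref{prop:morita}, that cocycle conjugacy of the systems already forces two such group algebras to be Morita equivalent, provided there are infinitely many units.

Section~\ref{sec:orbits} deals with these group algebras. Using determinants of unitaries, we recover the stabilizers of almost all periodic orbits as subgroups of one fixed lattice. This gives the number of fixed points of every unit, averaged over the roots of unity and up to a bounded error, Theorem~\ref{thm:count}. The idea of comparing different tori of representations through $K_1$ is taken from~\cite{KT}, and the determinants are close relatives of Exel's rotation numbers~\cite{Ex}. See~\cite{ER} for $C^*$-rigidity in the nilpotent case.

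In Section~\ref{sec:fields} we recover the field from these numbers. That periodic point counts remember eigenvalues and Lyapunov hyperplanes is known from the work of Fried~\cite{Fr} and of Miles and Ward~\cite{MW}. Here the averaging and the error term destroy the exact counts, and we work instead with their asymptotics along the walls of the logarithmic space of units. The outcome is a rigidity theorem for group $C^*$-algebras, Theorem~\ref{thm:group}, and our main result, Theorem~\ref{thm:main}.

\section{Ground states on Toeplitz algebras of number fields}\label{sec:ground}

Let $K$ be a number field with ring of integers $\OO$ and unit group $U=\OO^*$. We write $N$ for the absolute norm of ideals and of elements, so that $N(a)=|N_{K|\Q}(a)|$. The Toeplitz algebra $\TT_K$ is the reduced $C^*$-algebra of the semigroup $\OO\rtimes(\OO\setminus\{0\})$. The automorphism $\sigma^K_t$ multiplies the isometry corresponding to $(b,a)$ by $N(a)^{it}$.

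We will use the following groupoid model~\cite[Section~5]{CDL}. Let $\akf$ be the ring of finite adeles and $\hat\OO$ the subring of integral adeles. Denote by $X$ the space of subsets of $\akf$ of the form $x+a\hat\OO$, where $x,a\in\akf$, with the quotient topology from $\akf\times\akf$. It is second countable, locally compact and Hausdorff, and the solvable group $G=K\rtimes K^*$ acts on it by affine transformations. The set $Y$ of those $y\in X$ that are contained in $\hat\OO$ is compact and open, $GY=X$, and
\[
\TT_K\cong 1_Y\big(C_0(X)\rtimes G\big)1_Y=C^*(G\boxtimes Y).
\]
Here $G\boxtimes Y$ denotes the reduction of the transformation groupoid by $Y$. For $g\in G$ let $v_g\in\TT_K$ be the compression of the corresponding canonical unitary. It is a partial isometry with range projection $1_{Y\cap gY}$, and the elements $fv_g$, $f\in C(Y)$, span a dense subalgebra. Putting $N(b,a)=N(a)$ we have $\sigma^K_t(fv_g)=N(g)^{it}fv_g$.

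The ground states of systems of this kind are described by the following result.

\begin{theorem}[{\cite[Theorem~1.9 and Remark~1.6]{LLN}}]\label{thm:LLN}
Let a countable group $G$ act on a second countable locally compact space $X$, let $Y\subset X$ be clopen with $GY=X$, and let $N\colon G\to(0,\infty)$ be a homomorphism. Assume that the boundary set
\[
Z=Y\setminus\bigcup_{N(g)>1}gY
\]
is nonempty. Then restriction of functions extends to a completely positive contraction $R\colon C^*(G\boxtimes Y)\to C^*(G\boxtimes Z)$. The ground states of the dynamics defined by $N$ are precisely the states $\psi\circ R$, where $\psi$ is a state of $C^*(G\boxtimes Z)$.
\end{theorem}

For every ideal class $c$ of $K$ fix an integral ideal $\aid_c\in c$ of minimal norm, and put
\[
Y_c=\{x+\bid\hat\OO\mid \bid\in c\ \text{integral},\ x\in\OO\},\qquad
e(x+\bid\hat\OO)=\log\frac{N(\bid)}{N(\aid_c)}.
\]
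Since $\akf=K+\bid\hat\OO$ for every fractional ideal $\bid$, the set $Y_c$ is the intersection of $Y$ with the orbit of the point $y_c=\aid_c\hat\OO$. The stabilizer of $y_c$ is $\aid_c\rtimes U$, and we write $C_c=C^*(\aid_c\rtimes U)$. The function $e\colon Y_c\to[0,\infty)$ has finite sublevel sets, and
\begin{equation}\label{eq:energy}
e(gy)=e(y)+\log N(g)\qquad\text{whenever}\ \ y,gy\in Y_c.
\end{equation}
Let $n_c$ be the number of zeros of $e$ in $Y_c$. For the trivial class we have $\aid_1=\OO$ and $n_1=1$.

\begin{lemma}\label{lem:boundary}
Every point of $Y\setminus\bigcup_cY_c$ lies in $gY$ for elements $g$ with $N(g)$ arbitrarily large. The boundary set $Z$ is the set of zeros of $e$, and
\[
C^*(G\boxtimes Z)\cong\bigoplus_c\Mat_{n_c}(C_c).
\]
\end{lemma}

\begin{proof}
Let $y=x+a\hat\OO\in Y$ lie outside all the sets $Y_c$. Then $a$ is not an idele, so $a\in\bid\hat\OO$ for integral ideals $\bid$ of arbitrarily large norm. Write $\bid=a'\aid_c$ with $a'\in K^*$, and choose $b'\in K$ with $x\in b'+a'\hat\OO$. Then $y\in(b',a')Y$, and $N(a')=N(\bid)/N(\aid_c)$ is as large as we please. By~\eqref{eq:energy}, a point $y\in Y_c$ lies in $Z$ if and only if $e(y)=0$. Thus $Z$ is finite, its orbits are the sets $Z\cap Y_c$, and the isotropy group at $y_c$ is $\aid_c\rtimes U$. This gives the last statement.
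\end{proof}

The resulting parametrization of ground states goes back to~\cite[Section~8]{CDL}. To make the isomorphism explicit, choose for every $y\in Y_c$ an element $g_y\in G$ with $g_yy_c=y$. We use these elements to define matrix units, and denote by $R_c\colon\TT_K\to\Mat_{n_c}(C_c)$ the components of $R$.

Ground states are not preserved by perturbations of the dynamics, so we also need the representations they generate. A representation $\pi$ of $\TT_K$ has \emph{positive energy} if there is a self-adjoint operator $H$, bounded from below, such that $\pi(\sigma^K_t(a))=e^{itH}\pi(a)e^{-itH}$ for all $a$ and $t$. If $\pi$ is irreducible, then $H$ is unique up to an additive constant. The space
\[
B(\pi)=\overline{\operatorname{span}}\{\pi(a)f(H)\mid a\in\TT_K,\ f\in C_0(\R)\}
\]
therefore depends only on $\pi$. It is a $C^*$-algebra, being the image of $\TT_K\rtimes\R$.

Given a representation $\rho$ of $C_c$ on a Hilbert space $\mathcal H_\rho$, we induce it to $C_0(X)\rtimes G$ and compress by $1_Y$. This gives a representation $\pi_\rho$ of $\TT_K$ on $\ell^2(Y_c)\otimes\mathcal H_\rho$ such that
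\begin{equation}\label{eq:induced}
\pi_\rho(fv_g)(\delta_y\otimes\xi)=\begin{cases}f(gy)\,\delta_{gy}\otimes\rho(g_{gy}^{-1}gg_y)\xi,&\text{if}\ gy\in Y,\\0,&\text{otherwise.}\end{cases}
\end{equation}
By~\eqref{eq:energy} it has positive energy, with $H$ the operator of multiplication by $e$. If $p$ is the projection onto $\ker H$, then
\begin{equation}\label{eq:corner}
p\,\pi_\rho(a)\,p=(\id\otimes\rho)(R_c(a))\qquad\text{for}\ \ a\in\TT_K.
\end{equation}

\begin{lemma}\label{lem:positive}
Up to equivalence, the irreducible positive energy representations of $\TT_K$ are the representations $\pi_\rho$, where $\rho$ is an irreducible representation of one of the algebras $C_c$. We have $B(\pi_\rho)=\KK(\ell^2(Y_c))\otimes\rho(C_c)$, and $p$ is a full projection in this algebra.
\end{lemma}

\begin{proof}
The inclusion of $B(\pi_\rho)$ in $\KK(\ell^2(Y_c))\otimes\rho(C_c)$ follows from~\eqref{eq:induced}, since $e$ has finite sublevel sets. For the same reason the projection $p_y$ onto $\delta_y\otimes\mathcal H_\rho$ belongs to $B(\pi_\rho)$: cut a spectral projection of $H$ by a suitable function in $C(Y)$. The operators $p_{y'}\pi_\rho(v_g)p_y$, with $g\in g_{y'}(\aid_c\rtimes U)g_y^{-1}$, then give the opposite inclusion. Fullness of $p$ is now clear. As $p_y\in\pi_\rho(C(Y))''$, we also see that $\pi_\rho$ is irreducible if and only if $\rho$ is.

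Let $\pi$ be an irreducible positive energy representation, with $H\ge0$. The restriction of $\pi$ to $C(Y)$ defines a spectral measure $Q$ on $Y$ that commutes with $H$. On the range of $Q(Y\cap gY)$ the operator $\pi(v_g)^*$ is isometric and intertwines $H-\log N(g)$ with $H$. Hence $H\ge\log N(g)$ on this range. By Lemma~\ref{lem:boundary}, for every $t$ the set $Y\setminus\bigcup_cY_c$ is covered by the countably many sets $gY$ with $\log N(g)\ge t$. So $H\ge t$ on the range of $Q(Y\setminus\bigcup_cY_c)$ for every $t$, and this range must be zero. By irreducibility $Q$ is concentrated on one countable set $Y_c$. The operators $\pi(v_g)$, $g\in\aid_c\rtimes U$, define a unitary representation $\rho$ on the range of $Q(\{y_c\})$, and the operators $\pi(v_{g_y})$ identify $\pi$ with $\pi_\rho$.
\end{proof}

Recall that $(\TT_K,\sigma^K)$ and $(\TT_L,\sigma^L)$ are \emph{cocycle conjugate} if there are an isomorphism $\Phi\colon\TT_K\to\TT_L$ and a norm continuous unitary $\sigma^K$-cocycle $(z_t)_t$ in $\TT_K$ such that $\Phi^{-1}\sigma^L_t\Phi=\operatorname{Ad}z_t\circ\sigma^K_t$. From now on, objects attached to a second field $L$ are marked by a prime.

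\begin{proposition}\label{prop:morita}
Assume that one of the following holds:
\begin{enumerate}
\item[(a)] the systems $(\TT_K,\sigma^K)$ and $(\TT_L,\sigma^L)$ are isomorphic;
\item[(b)] they are cocycle conjugate and $U$ is infinite.
\end{enumerate}
Then $C^*(\OO\rtimes U)$ is Morita equivalent to $C^*(\bid\rtimes U')$ for some nonzero ideal $\bid\subset\OO'$.
\end{proposition}

\begin{proof}
We begin with two remarks on the algebras $C_c$. Every element of $\aid_c\rtimes U$ outside $\aid_c$ has an infinite conjugacy class. So the center of $C_c$ lies in $C^*(\aid_c)$, the algebra of functions on a torus, and it contains no nontrivial projections. If $U$ is infinite, then all nontrivial conjugacy classes are infinite. In this case $C_c$ is prime and separable, hence it has a faithful irreducible representation.

\smallskip
(a) By~\eqref{eq:corner}, the restriction of $R$ to the fixed point algebra of $\sigma^K$ is a homomorphism. It is surjective, because $N(g)=1$ whenever $g$ maps a point of $Z$ into $Z$. By Theorem~\ref{thm:LLN} its kernel consists of the fixed elements $a$ such that $\varphi(a^*a)=0$ for all ground states $\varphi$. An isomorphism of the systems therefore induces an isomorphism
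\[
\bigoplus_c\Mat_{n_c}(C_c)\cong\bigoplus_{c'}\Mat_{n'_{c'}}(C'_{c'}).
\]
By the first remark it maps $C_1$ onto one of the summands on the right.

\smallskip
(b) Every cocycle is cohomologous to a differentiable one~\cite{Ki}. After modifying $\Phi$ by an inner automorphism and identifying $\TT_K$ with $\TT_L$, we may thus assume that there is a self-adjoint $P\in\TT_K$ with the following property: an operator $H$ implements $\sigma^K$ in a representation $\pi$ if and only if $H+\pi(P)$ implements $\sigma^L$. So the two systems have the same positive energy representations. For $|\operatorname{Im}z|>\|P\|$ we have
\begin{equation}\label{eq:resolvent}
(H\pm\pi(P)-z)^{-1}=\sum_{j\ge0}\big(\mp(H-z)^{-1}\pi(P)\big)^j(H-z)^{-1}.
\end{equation}
It follows that the algebra $B(\pi)$ is also the same for both systems.

Let $\rho$ be a faithful irreducible representation of $C_1$ and put $\pi=\pi_\rho$, so that $B(\pi)\cong\KK\otimes C_1$. By Lemma~\ref{lem:positive} for $L$, the representation $\pi$ is also induced from an irreducible representation $\rho'$ of some $C'_{c'}$, and $B(\pi)\cong\KK\otimes\rho'(C'_{c'})$. We have to show that $\rho'$ is faithful.

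Since $C_1$ is not simple, $\rho'$ is infinite dimensional, and so $U'$ is infinite. Choose a faithful irreducible representation of $C'_{c'}$ and let $\tilde\pi$ be the representation induced from it. Denote by $H'$ and $\tilde H'$ the operators of multiplication by $e'$, which implement $\sigma^L$ in $\pi$ and in $\tilde\pi$. By~\eqref{eq:induced}, the surjection
\[
q=\id\otimes\rho'\colon B(\tilde\pi)\cong\KK\otimes C'_{c'}\to B(\pi)
\]
maps $\tilde\pi(a)f(\tilde H')$ to $\pi(a)f(H')$. The operators $\tilde H=\tilde H'-\tilde\pi(P)$ and $H=H'-\pi(P)$ implement $\sigma^K$, and~\eqref{eq:resolvent} shows that $q(f(\tilde H))=f(H)$ for all $f\in C_0(\R)$.

By Lemma~\ref{lem:positive} for $K$, we have $\tilde\pi\cong\pi_{\tilde\rho}$ for an irreducible representation $\tilde\rho$ of some $C_c$. The bottom of the spectrum of $\tilde H$ is an isolated eigenvalue, and its spectral projection $\tilde p$ is full in $B(\tilde\pi)$. In particular, $q(\tilde p)\ne0$. As the spectrum of $H$ is contained in that of $\tilde H$, the projection $q(\tilde p)$ is the projection $p$ onto the lowest eigenspace of $H$. Now~\eqref{eq:corner} gives
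\[
q\big((\id\otimes\tilde\rho)(R_c(a))\big)=\rho(R_1(a))\qquad\text{for all}\ \ a\in\TT_K.
\]
Since $R$ is surjective, this forces $c=1$. Since $\rho$ is faithful, it also shows that $q$ is injective on $\tilde\rho(C_1)=\tilde pB(\tilde\pi)\tilde p$. This corner is full, so $q$ is injective and $\KK\otimes C_1\cong\KK\otimes C'_{c'}$.
\end{proof}

\section{Finite dimensional representations of the boundary algebra}\label{sec:orbits}

Fix a nonzero ideal $\aid\subset\OO$. Its dual $\hat\aid$ is a torus of dimension $n=[K:\Q]$, and we consider the algebra
\[
C=C^*(\aid\rtimes U)=C(\hat\aid)\rtimes U,
\]
with canonical unitaries $\lambda_u$, $u\in U$. Let $\mu$ be the group of roots of unity in $K$ and $w=|\mu|$. Let $r$ be the rank of the lattice $\Lambda=U/\mu$. We fix a decomposition $U=\mu\times U_0$, identify $U_0$ with $\Lambda$, and regard $\hat\mu$ and $\hat\Lambda$ as subgroups of $\hat U$.

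The fixed points of a unit $u\ne1$ form a subgroup of $\hat\aid$ of order $N(u-1)$. So only finitely many points have a nontrivial stabilizer in $\mu$. We call a finite $U$-orbit \emph{regular} if $\mu$ acts freely on it. If $r\ge1$, the finite orbits are exactly the orbits of the torsion points. There are then infinitely many of them, but only finitely many of each cardinality.

For a finite orbit $E$ and $\chi\in\hat U$, define a representation $\rho_{E,\chi}$ of $C$ on $\ell^2(E)$ by
\[
\rho_{E,\chi}(f)\delta_x=f(x)\delta_x,\qquad\rho_{E,\chi}(\lambda_u)\delta_x=\chi(u)\delta_{ux}.
\]
Since $U$ is abelian, these exhaust the finite dimensional irreducible representations. Their equivalence classes are parametrized by $E$ and the restriction of $\chi$ to the stabilizer $U_E$. Let $\Irr(C)$ be the set of these classes, with the topology of pointwise convergence of the characters $\operatorname{Tr}\circ\,\rho$. It is Hausdorff, and the dimension is locally constant on it. Hence for $r\ge1$ it is the topological disjoint union of the compact groups $\hat U_E$.

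If $E$ is regular, the quotient map $U\to\Lambda$ identifies $U_E$ with a subgroup $\Lambda_E\subset\Lambda$ of index
\[
i_E=|E|/w.
\]
Then $\hat U_E$ is an $r$-dimensional torus, and the group of homotopy classes of maps $\hat U_E\to\T$ is $\Lambda_E$. Every finite dimensional representation $\rho$ defines a rank function $\rk_\rho\colon K_0(C)\to\Z$. This function is the same for all $\rho\in\hat U_E$, and we denote it by $\rk_E$. Similarly, a unitary matrix $v$ over $C$ defines a continuous function $\rho\mapsto\det\rho(v)$ on $\hat U_E$. Taking its homotopy class we get a homomorphism
\[
{\det}_E\colon K_1(C)\to\Lambda_E\subset\Lambda.
\]
The following proposition shows that these maps depend on $E$ only through the index $i_E$.

\begin{proposition}\label{prop:uniform}
There are homomorphisms $s\colon K_0(C)\to\Z$ and $d\colon K_1(C)\to\Lambda$ such that
\[
\rk_E=i_E\,s\qquad\text{and}\qquad{\det}_E=i_E\,d
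\]
for every regular orbit $E$. The map $s$ is surjective, and the image of $d$ has finite index. Moreover, $w$ is the largest number of terms in a decomposition of $s$ into a sum of rank functions of finite dimensional irreducible representations.
\end{proposition}

\begin{proof}
Put $D=C(\hat\aid)\rtimes U_0$. For a finite orbit $E$, the family $(\rho_{E,\chi})_{\chi\in\hat\Lambda}$ is a homomorphism of $C$ into $C(\hat\Lambda)\otimes B(\ell^2(E))$. This homomorphism and its restriction to $D$ induce maps
\[
\kappa_E\colon K_*(C)\to K^*(\hat\Lambda),\qquad\kappa^D_E\colon K_*(D)\to K^*(\hat\Lambda).
\]
Note that $K^*(\hat\Lambda)$ is torsion free and that translations of $\hat\Lambda$ act trivially on it. We first show that
\begin{equation}\label{eq:uniform}
\kappa^D_E=|E|\,\kappa^D_{\{0\}}.
\end{equation}
For $r=0$ this holds because $\hat\aid$ is connected, so assume $r\ge1$. As $0$ is a fixed point, we have
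\[
K_*(D)=K_*(C^*(U_0))\oplus K_*(J),\qquad\text{where}\ \ J=C_0(\hat\aid\setminus\{0\})\rtimes U_0.
\]
The permutation representation of $U_0$ on $\ell^2(E)$ is a sum of $|E|$ characters. So on $C^*(U_0)$ the family for $E$ is a sum of $|E|$ translates of the family for $\{0\}$, which proves~\eqref{eq:uniform} on the first summand.

The map $\kappa^D_{\{0\}}$ vanishes on $K_*(J)$, and we have to check that $\kappa^D_E$ does too. We use the familiar device of multiplication by an integer. Since $E$ consists of torsion points, there is $m\ge2$ such that $mx=x$ for all $x\in E$. Multiplication by $m$ on $\hat\aid$ defines an endomorphism $\gamma$ of $D$ such that $\gamma(J)\subset J$ and $\kappa^D_E\circ\gamma_*=\kappa^D_E$. On $K_*(C_0(\hat\aid\setminus\{0\}))=\bigoplus_{k=1}^n\bigwedge^k\aid$ it acts by $m^k$ on the $k$th summand. This group is therefore annihilated by $f(\gamma_*)$, where $f(t)=\prod_{k=1}^n(t-m^k)$. Applying the Pimsner--Voiculescu sequence~\cite{PV} $r$ times and using its naturality, we see that $f(\gamma_*)^{2^r}$ annihilates $K_*(J)$. Hence $f(1)^{2^r}\kappa^D_E=0$ on $K_*(J)$. As $f(1)\ne0$, this proves~\eqref{eq:uniform}.

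\smallskip
Next, $C=D\rtimes\mu$, and the regular representation gives an embedding $j\colon C\to\Mat_w(D)$. Composing a representation of $D$ with $j$ amounts to inducing it to $C$. Therefore $\kappa^D_E\circ j_*$ is the map defined by the family $\bigoplus_{\psi\in\hat\mu}\rho_{E,\chi\psi}$, $\chi\in\hat\Lambda$.

Assume that $E$ is regular, and let $\psi\in\hat\mu$. Since $U_E$ embeds into $\Lambda$, there is $\chi_0\in\hat\Lambda$ that agrees with $\psi$ on $U_E$. Then $\rho_{E,\chi\psi}$ and $\rho_{E,\chi\chi_0}$ are conjugate by a diagonal unitary independent of $\chi$. It follows that $\kappa^D_E\circ j_*=w\,\kappa_E$. Together with~\eqref{eq:uniform} this gives
\[
\kappa_E=i_E\,\kappa,\qquad\text{where}\ \ \kappa=\kappa^D_{\{0\}}\circ j_*.
\]
Define $s$ and $d$ by composing $\kappa$ with the rank map $K^0(\hat\Lambda)\to\Z$ and the determinant map $K^1(\hat\Lambda)\to\Lambda$. Pulling back along the restriction map $\hat\Lambda\to\hat U_E$ induces the inclusion $\Lambda_E\subset\Lambda$ on homotopy classes of maps into $\T$. So we get the two required formulas.

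The map $\kappa$ is defined by the family $\bigoplus_{\psi\in\hat\mu}\rho_{\{0\},\chi\psi}$. Hence $s$ takes the value $1$ on the projection $w^{-1}\sum_{\zeta\in\mu}\lambda_\zeta$, and $d([\lambda_u])=u^w$ for $u\in\Lambda$. We also see that $s$ is a sum of $w$ rank functions of one-dimensional representations. A decomposition with more terms is impossible, because $s([1])=w$.
\end{proof}

For $u\in\Lambda$ put
\[
p_K(u)=\frac1w\sum_{\zeta\in\mu}N(u-\zeta).
\]
Note that $p_K(u^{-1})=p_K(u)$. We can now state the main result of this section.

\begin{theorem}\label{thm:count}
Let $K$ and $L$ be number fields, and assume that $C=C^*(\aid\rtimes U)$ and $C'=C^*(\bid\rtimes U')$ are Morita equivalent. Then $r=r'$ and $w=w'$, and there is an isomorphism $\phi\colon\Lambda\to\Lambda'$ such that
\begin{equation}\label{eq:count}
\sup_{u\in\Lambda}|p_L(\phi(u))-p_K(u)|<\infty.
\end{equation}
\end{theorem}

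\begin{proof}
Each of the two unital algebras is a full corner in a matrix algebra over the other. This gives a homeomorphism $\Irr(C)\cong\Irr(C')$ and isomorphisms $K_*(C)\cong K_*(C')$ that respect rank functions and determinants. We use them as identifications.

We have $r=0$ if and only if the dimension is bounded on $\Irr(C)$, and this property passes to $C'$. If $r=r'=0$, then all but finitely many of the infinitely many irreducible representations come from regular orbits for both algebras. If $r,r'\ge1$, then all but finitely many of the infinitely many components of $\Irr(C)$ have the form $\hat U_E=\hat U'_{E'}$ with $E$ and $E'$ regular. In either case, call the pairs of regular orbits $(E,E')$ that arise in this way \emph{matched}.

For a matched pair, Proposition~\ref{prop:uniform} gives $i_Es=i_{E'}s'$. Since $s$ and $s'$ are surjective, we get $i_E=i_{E'}$ and $s=s'$. The last statement of the proposition then shows that $w=w'$. This finishes the proof if $r=0$.

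Assume that $r\ge1$. For a matched pair, the homeomorphism $\hat U_E\cong\hat U'_{E'}$ induces an isomorphism $\phi_E\colon\Lambda_E\to\Lambda'_{E'}$ such that $\phi_E\circ(i_Ed)=i_{E'}d'$. Its $\Q$-linear extension thus intertwines $d$ and $d'$. As the image of $d$ has finite index, this extension does not depend on $E$. So $r=r'$, and there is a single linear isomorphism $\phi\colon\Lambda\otimes\Q\to\Lambda'\otimes\Q$ such that
\begin{equation}\label{eq:stabilizers}
\phi(\Lambda_E)=\Lambda'_{E'}\qquad\text{for all matched pairs}\ (E,E').
\end{equation}

Let $u\in\Lambda$, $u\ne1$. A point $x$ of a regular orbit $E$ satisfies $ux=\zeta x$ for at most one $\zeta\in\mu$, and such a $\zeta$ exists precisely when $u\in\Lambda_E$. The equation $ux=\zeta x$ has $N(u-\zeta)$ solutions in $\hat\aid$, all of which have finite orbits. Only finitely many finite orbits are not matched. Therefore
\begin{equation}\label{eq:orbitcount}
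p_K(u)=\sum_{E\ \text{matched},\ u\in\Lambda_E}i_E+O(1),
\end{equation}
uniformly in $u$, and similarly for $L$.

In particular, if $p_K(u)$ is large enough, then $u\in\Lambda_E$ for some matched $E$, and so $\phi(u)\in\Lambda'$. Such elements generate $\Lambda$. Indeed, by Dirichlet's unit theorem there is $z\in\Lambda$ with no conjugates on the unit circle, and then $p_K(uz^k)\to\infty$ as $k\to\infty$ for every $u$. Thus $\phi(\Lambda)\subset\Lambda'$, and by symmetry $\phi(\Lambda)=\Lambda'$. Now~\eqref{eq:count} follows from~\eqref{eq:stabilizers}, \eqref{eq:orbitcount} and the equalities $i_E=i_{E'}$.
\end{proof}

\section{Units and reconstruction of number fields}\label{sec:fields}

Recall that a CM field is a totally imaginary quadratic extension $K$ of a totally real field $K^+$. In such a field $u/\bar u$ is a root of unity for every unit $u$.

\begin{definition}
A number field $K$ is \emph{exceptional} if it is a CM field of degree at least $8$ and all its units lie in $K^+$.
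\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $K$ and $L$ be number fields. Assume that the systems $(\TT_K,\sigma^K)$ and $(\TT_L,\sigma^L)$ are isomorphic, or that they are cocycle conjugate and $K$ has infinitely many units. Then at least one of the following holds:
\begin{enumerate}
\item $K\cong L$;
\item $K$ and $L$ are both exceptional, $K^+\cong L^+$, and $\zeta_K=\zeta_L$.
\end{enumerate}
\end{theorem}

We will deduce it from a rigidity theorem for group $C^*$-algebras.

\begin{theorem}\label{thm:group}
Let $\aid\subset\OO_K$ and $\bid\subset\OO_L$ be nonzero ideals, and assume that $K$ has unit rank at least $3$. If $C^*(\aid\rtimes\OO_K^*)$ and $C^*(\bid\rtimes\OO_L^*)$ are Morita equivalent, then either $K\cong L$, or $K$ and $L$ are both exceptional and $K^+\cong L^+$.
\end{theorem}

The proof requires three lemmas. In all of them we assume that $r=r'\ge3$, that $w=w'$, and that $\phi\colon\Lambda\to\Lambda'$ is an isomorphism satisfying~\eqref{eq:count}. We continue to identify $\Lambda$ with $U_0$ and $\Lambda'$ with $U_0'$.

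For every infinite place $v$ of $K$ choose a corresponding embedding $\iota_v$. Let $n_v=1$ if $v$ is real and $n_v=2$ if $v$ is complex. For $u\in\Lambda$ put
\[
\ell_v(u)=n_v\log|\iota_v(u)|,\qquad\theta_v(u)=\iota_v(u)/|\iota_v(u)|.
\]
We extend $\ell_v$ to a linear form on $V=\Lambda\otimes\R$. By Dirichlet's theorem, up to scaling, the only linear relation between these $r+1$ forms is $\sum_v\ell_v=0$.

\begin{lemma}\label{lem:places}
After replacing $\phi$ by $u\mapsto\phi(u)^{-1}$ if necessary, there is a bijection $v\mapsto v'$ between the infinite places of $K$ and those of $L$ such that $\ell_{v'}\circ\phi=\ell_v$.
\end{lemma}

\begin{proof}
Put $h_K=\sum_v\max\{\ell_v,0\}$. If $\ell_v(u)\ne0$ for all $v$, then $h_K(u)>0$ and $p_K(u^k)e^{-kh_K(u)}\to1$ as $k\to\infty$. Hence~\eqref{eq:count} implies that $h_K=h_L\circ\phi$ on the complement of finitely many hyperplanes in $\Lambda$. By homogeneity and continuity this holds on all of $V$.

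The hyperplanes $\ker\ell_v$ are distinct. Their union is the set where $h_K$ is not smooth, and the differential of $h_K$ jumps by $\pm\ell_v$ across $\ker\ell_v$. So there is a bijection $v\mapsto v'$ with $\ell_{v'}\circ\phi=\pm\ell_v$. The relation $\sum_v\ell_{v'}=0$ shows that all the signs are equal. Finally, inversion does not affect~\eqref{eq:count}.
\end{proof}

For a set $S$ of infinite places put
\[
p_{K,S}(u)=\frac1w\sum_{\zeta\in\mu}\ \prod_{v\in S}|\iota_v(u)-\iota_v(\zeta)|^{n_v}.
\]
The next lemma turns the approximate identity~\eqref{eq:count} into exact ones.

\begin{lemma}\label{lem:walls}
If $|S|\le2$ and $S'=\{v'\mid v\in S\}$, then $p_{K,S}(u)=p_{L,S'}(\phi(u))$ for all $u\in\Lambda$.
\end{lemma}

\begin{proof}
At least two places lie outside $S$. So there is $\xi\in V$ such that $\ell_v(\xi)=0$ for $v\in S$ and $\ell_v(\xi)\ne0$ for $v\notin S$. Embed $\Lambda$ into $V\times\T^S\times\T^S$ by
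\[
z\mapsto\big(z,\ (\theta_v(z))_{v\in S},\ (\theta_{v'}(\phi(z)))_{v\in S}\big).
\]
The quotient group is compact, so a subsequence of the multiples of $(\xi,1,1)$ converges in it to the identity. In other words, there are integers $m_k\to\infty$ and elements $z_k\in\Lambda$ such that $z_k-m_k\xi\to0$ in $V$, while $\theta_v(z_k)\to1$ and $\theta_{v'}(\phi(z_k))\to1$ for $v\in S$. By Lemma~\ref{lem:places} it follows that
\[
\iota_v(z_k)\to1\ \ \text{and}\ \ \iota_{v'}(\phi(z_k))\to1\ \ \text{for}\ v\in S,\qquad|\ell_v(z_k)|\to\infty\ \ \text{for}\ v\notin S.
\]
Fix $u\in\Lambda$ and put $M_k=\prod_{v\notin S}\max\{1,e^{\ell_v(uz_k)}\}$. Then $M_k\to\infty$, since $\ell_v(\xi)>0$ for some $v$. For $v\notin S$ and $\zeta\in\mu$, the ratio of $|\iota_v(uz_k)-\iota_v(\zeta)|^{n_v}$ to $\max\{1,e^{\ell_v(uz_k)}\}$ tends to $1$. Hence
\[
p_K(uz_k)/M_k\to p_{K,S}(u).
\]
In the same way, with the same numbers $M_k$, we get $p_L(\phi(uz_k))/M_k\to p_{L,S'}(\phi(u))$. By~\eqref{eq:count} the two limits coincide.
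\end{proof}

\begin{lemma}\label{lem:embedding}
The field $K$ has a real place if and only if $L$ does. There are complex embeddings $\iota$ of $K$ and $\iota'$ of $L$ and an integer $m\ge1$ such that $\iota(u)^m=\iota'(\phi(u))^m$ for all $u\in\Lambda$.
\end{lemma}

\begin{proof}
If $v$ is real, then $\mu=\{\pm1\}$ and $p_{K,\{v\}}=\max\{1,e^{\ell_v}\}$. If $v$ is complex, then $p_{K,\{v\}}=1+e^{\ell_v}$, because $\sum_{\zeta\in\mu}\zeta=0$. So by Lemmas~\ref{lem:places} and~\ref{lem:walls} the place $v$ is real if and only if $v'$ is. For a real $v$ we have $\iota_v(u)^2=\iota_{v'}(\phi(u))^2$, and we are done.

Assume now that $K$ and $L$ are totally imaginary. Say that two infinite places of $K$ are \emph{equivalent} if they lie over the same place of $\Q(\mu)$. We choose the embeddings so that $\iota_v|_\mu$ depends only on the equivalence class of $v$, and do the same for $L$. For $\zeta\in\mu$ we have
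\[
|\iota_v(u)-\iota_v(\zeta)|^2=1+e^{\ell_v(u)}-2e^{\ell_v(u)/2}\operatorname{Re}\big(\theta_v(u)\overline{\iota_v(\zeta)}\big).
\]
Multiplying two such expressions and averaging over $\zeta$, we obtain, for $v_1\ne v_2$,
\[
p_{K,\{v_1,v_2\}}=(1+e^{\ell_{v_1}})(1+e^{\ell_{v_2}})+e^{(\ell_{v_1}+\ell_{v_2})/2}\,\Theta_{v_1,v_2},
\]
where
\[
\Theta_{v_1,v_2}=\begin{cases}
\theta_{v_1}\bar\theta_{v_2}+\bar\theta_{v_1}\theta_{v_2}+\theta_{v_1}\theta_{v_2}+\bar\theta_{v_1}\bar\theta_{v_2},&\text{if}\ w=2,\\
\theta_{v_1}\bar\theta_{v_2}+\bar\theta_{v_1}\theta_{v_2},&\text{if}\ w>2\ \text{and}\ v_1,v_2\ \text{are equivalent},\\
0,&\text{otherwise.}
\end{cases}
\]
By Lemma~\ref{lem:walls} we have $\Theta_{v_1,v_2}=\Theta_{v_1',v_2'}\circ\phi$. Characters of $\Lambda$ are linearly independent, so the two sides consist of the same characters with the same multiplicities.

The quotient of $\hat\Lambda$ by its torsion subgroup is a vector space over $\Q$. We write it additively and denote by $t_v$ and $t_v'$ the images of $\theta_v$ and $\theta_{v'}\circ\phi$. We claim that $t_v^2=t_v'^2$ in the symmetric algebra of this space. To see this, we add up the squares of the characters appearing in $\Theta_{v_1,v_2}$.

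If $w=2$, this gives $t_{v_1}^2+t_{v_2}^2=t_{v_1}'^2+t_{v_2}'^2$ for all $v_1\ne v_2$. As there are at least three places, the claim follows.

If $w>2$, we see that the bijection $v\mapsto v'$ respects the equivalence classes, and that
\begin{equation}\label{eq:squares}
(t_{v_1}-t_{v_2})^2=(t'_{v_1}-t'_{v_2})^2\qquad\text{for all equivalent}\ v_1,v_2.
\end{equation}
Let $I$ be an equivalence class. The embeddings $\iota_v$, $v\in I$, are all the extensions to $K$ of one embedding of $\Q(\mu)$. So $\prod_{v\in I}\iota_v(u)$ is a unit of a cyclotomic field, and its phase is a root of unity of order dividing $2w$. Hence $\sum_{v\in I}t_v=0$, and similarly $\sum_{v\in I}t'_v=0$. Summing~\eqref{eq:squares} over $v_2\in I$ we get
\[
|I|\,t_{v_1}^2+\sum_{v\in I}t_v^2=|I|\,t_{v_1}'^2+\sum_{v\in I}t_v'^2.
\]
Summing once more over $v_1\in I$ gives $\sum_{v\in I}t_v^2=\sum_{v\in I}t_v'^2$, and the claim follows in this case too.

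The symmetric algebra is an integral domain, so $t'_v=\pm t_v$. Fix $v$ and, replacing $\iota_{v'}$ by its complex conjugate if necessary, assume that $t'_v=t_v$. Then the characters $\iota_v$ and $\iota_{v'}\circ\phi$ of $\Lambda$ have the same absolute value, and their ratio has finite order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
By Theorem~\ref{thm:count} the three lemmas apply. We may assume that the integer $m$ in Lemma~\ref{lem:embedding} is divisible by $2w$. Let $F\subset K$ and $F'\subset L$ be the subfields generated by the $m$th powers of units. By that lemma there is an isomorphism $\alpha\colon F\to F'$ such that
\begin{equation}\label{eq:alpha}
\alpha(u^m)=\phi(u)^m\qquad\text{for}\ \ u\in\Lambda.
\end{equation}

The field $F$ has the same unit rank as $K$, so every infinite place of $F$ has a unique extension to $K$. Thus either $F=K$, or $K$ is a CM field and $F=K^+$. If $K$ is a CM field, then the second alternative does hold, since $u^w$ is real for every unit $u$. The same applies to $L$.

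If $K$ has a real place, then so does $L$, and $K=F\cong F'=L$. If $K$ and $L$ are totally imaginary and $F$ is not totally real, then again $K=F\cong F'=L$. In the remaining case $K$ and $L$ are CM fields of degree $2(r+1)\ge8$, and $\alpha$ is an isomorphism $K^+\cong L^+$. By symmetry, it remains to show that $K\cong L$ if $K$ has a nonreal unit.

If $w>2$, then $K$ and $L$ are obtained from $K^+$ and $L^+$ by adjoining a primitive $w$th root of unity, so they are isomorphic. If $w=2$, take a nonreal unit $\eta\in U_0$. Then $\bar\eta=-\eta$, so $\varepsilon=-\eta^2=\eta\bar\eta$ is a totally positive unit of $K^+$, and $K=K^+(\sqrt{-\varepsilon})$. By~\eqref{eq:alpha}, the element $\phi(\eta)^2/\alpha(\varepsilon)$ is a root of unity in $L$, so it equals $\pm1$. If it were $1$, then $\phi(\eta)$ would be totally real and would lie in $L^+$. Then $\varepsilon$ would be a square in $K^+$ and $K$ would contain $\sqrt{-1}$, contradicting $w=2$. Hence $\phi(\eta)^2=-\alpha(\varepsilon)$, and $L=L^+(\sqrt{-\alpha(\varepsilon)})\cong K$.
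\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:morita} and Theorem~\ref{thm:count}, the fields $K$ and $L$ have the same number of roots of unity. Li~\cite{Li} proved that if $\TT_K\cong\TT_L$ and the two fields have the same number of roots of unity, then $\zeta_K=\zeta_L$. So the zeta functions agree.

If the unit rank of $K$ is at most $2$, then $[K:\Q]\le6$. By a theorem of Perlis~\cite{Per}, a number field of degree at most $6$ is determined up to isomorphism by its zeta function, so $K\cong L$. If the unit rank is at least $3$, the result follows from Proposition~\ref{prop:morita} and Theorem~\ref{thm:group}.
\end{proof}

\begin{corollary}
Let $K\ne\Q$ be a number field that is not CM, and let $L$ be any number field. Then the following are equivalent:
\begin{enumerate}
\item $K\cong L$;
\item the systems $(\TT_K,\sigma^K)$ and $(\TT_L,\sigma^L)$ are isomorphic;
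\item the systems $(\TT_K,\sigma^K)$ and $(\TT_L,\sigma^L)$ are cocycle conjugate.
\end{enumerate}
\end{corollary}

For example, the systems of the arithmetically equivalent fields $\Q(\sqrt[8]{3})$ and $\Q(\sqrt[8]{48})$ from~\cite{Per} are not cocycle conjugate. The same is true for Prasad's pairs of fields~\cite{Pra}. These have equal zeta functions and isomorphic class groups, but their degree is odd, so they are not CM.

\begin{remark}
The exceptional case cannot be removed from Theorem~\ref{thm:group}. Let $F$ be a totally real field of degree at least $4$ and class number one. The proof of that theorem shows that a CM extension $K$ of $F$ with a nonreal unit is generated over $F$ by a root of unity or by the square root of a unit. So all but finitely many CM fields $K$ with $K^+=F$ are exceptional. For all of these, $\OO_K\cong\OO_F^2$ as an $\OO_F$-module, and so the groups $\OO_K\rtimes\OO_K^*\cong\OO_F^2\rtimes\OO_F^*$ are themselves isomorphic. We do not know whether the second alternative in Theorem~\ref{thm:main} ever occurs for nonisomorphic fields.
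\end{remark}

\end{document}
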